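\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}

\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Cn}{\mathrm{C}}

\title{A short proof of Brauer's first main theorem for profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a profinite group, $k$ a field of characteristic $p$ and $D$ an open subgroup of a $p$-Sylow subgroup of $G$. Franquiz Flores and MacQuarrie proved that the blocks of $k\db{G}$ with defect group $D$ correspond bijectively to the blocks of $k\db{\Nm_G(D)}$ with defect group $D$. We give a short proof, based on Sylow's theorems and on counting fixed points in finite sets. It uses no modules and assumes nothing from the block theory of finite groups.
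\end{abstract}

\section{Introduction}

Over a field $k$ of characteristic $p$, the group algebra of a finite group $G$ splits into indecomposable factors, its \emph{blocks}, and each block determines a conjugacy class of $p$-subgroups, its \emph{defect groups}. Brauer's first main theorem \cite{Brauer} says that the blocks with a given defect group $D$ can be read off from the normalizer of $D$. Franquiz Flores and MacQuarrie defined defect groups for the blocks of a completed group algebra $k\db{G}$ and extended Brauer's theorem to all profinite groups \cite[Theorem 6.7]{FM}. Our purpose is to give a simpler proof of their result, starting from their definitions.

\begin{teo}\label{teo:main}
Let $G$ be any profinite group and $k$ any field of characteristic $p$. If $D$ is an open subgroup of a $p$-Sylow subgroup of $G$, then the Brauer homomorphism $\Br_D$ maps the block idempotents of $k\db{G}$ with defect group $D$ bijectively onto the block idempotents of $k\db{\Nm_G(D)}$ with defect group $D$. The inverse bijection is the Brauer correspondence $b\mapsto b^G$.
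\end{teo}

Every defect group satisfies the hypothesis on $D$. This fact, and the existence and conjugacy of defect groups, are also due to \cite{FM}, and we recover them in Proposition \ref{prop:defect}.

The proof in \cite{FM} develops relative projectivity and vertices for pseudocompact modules, writes a block as an inverse limit of blocks of finite groups, and carries theorems of Green and Kn\"orr over to the limit. It then compares modified trace maps across pairs of finite quotients. We replace all of this by three observations.
\begin{itemize}
\item The hypothesis says exactly that $D$ is a $p$-Sylow subgroup of an \emph{open} subgroup $U$. The infinite intersection of trace ideals used to define defect groups is then the image of a single ordinary trace map $\Tr_U^G$ (Lemma \ref{lem:onetrace}).
\item Cutting a block idempotent along the cosets of \emph{one} open normal subgroup writes it as a finite sum of traces, and one of the summands yields a defect group (Proposition \ref{prop:defect}).
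\item The fixed points of $D$ on the finite set $G/U$ form one $\Nm_G(D)$-orbit. So $\Br_D$ turns $\Tr_U^G$ into an ordinary trace map for $\Nm_G(D)$, with no correcting scalar (Lemma \ref{lem:image}).
\end{itemize}
The only results we quote are Sylow's theorems for profinite groups, the decomposition of a commutative pseudocompact algebra into local factors, and the nilpotence of the augmentation ideal of a finite $p$-group in characteristic $p$.

Several ideas are borrowed. The second observation adapts the classical argument with defect classes (see \cite[Chapter 4]{Nav}). Matching idempotents along a surjection of trace ideals is the standard method for finite groups (see \cite{Ros,Th}), and \cite{FM} also ends in this way. The compatibility of the Brauer maps of the finite quotients appears in the proof of \cite[Lemma 6.3]{FM}, and the average in our Lemma \ref{lem:image} is a special case of the modified trace of \cite[Definition 3.5]{FM}. Normal subgroups $N$ for which $D$ is a $p$-Sylow subgroup of $DN$ are used in \cite[\S 6]{FM} and \cite[\S 3]{EFM}.

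Recently MacQuarrie and Symonds \cite{MS} have described the centre of $k\db{G}$ and proved profinite versions of Brauer's extended first main theorem and of his third main theorem. We do not use or reprove these results. Only the abstract and parts of the introduction of \cite{MS} were available to us, so we cannot compare our argument with theirs in detail or exclude some overlap.

For background on profinite groups and completed group algebras we refer to \cite{RZ}.

\section{Preliminaries}

Throughout, $k$ is a discrete field of characteristic $p$ and $G$ is a profinite group. Subgroups are closed and actions are continuous. The letters $M$ and $N$ always denote open normal subgroups of $G$, and ${}^g x=gxg^{-1}$.

\subsection{Sylow subgroups and fixed points}

A $p$-Sylow subgroup is a pro-$p$ subgroup of index prime to $p$. Such subgroups exist, they are all conjugate, and every pro-$p$ subgroup lies in one \cite[Corollary 2.3.6]{RZ}. Note also that no subgroup of $G$ properly contains a conjugate of itself, as one sees by comparing orders in each $G/N$.

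\begin{lem}\label{lem:sylow}
\begin{enumerate}
\item A subgroup $D$ is open in a $p$-Sylow subgroup of $G$ if, and only if, it is a $p$-Sylow subgroup of an open subgroup $U$ of $G$.
\item For such $D$ and $U$, the cosets in $G/U$ fixed under left multiplication by $D$ are exactly the $hU$ with $h\in\Nm_G(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $D$ is open in the $p$-Sylow subgroup $P$, choose $N$ with $P\cap N\leq D$ and put $U=DN$. Then $|U:D|=|N:P\cap N|=|PN:P|$ is prime to $p$. Conversely, if $D$ is $p$-Sylow in $U$ and $P\geq D$ is $p$-Sylow in $G$, then $D=P\cap U$ is open in $P$.

2. This is the Frattini argument. The cosets $hU$ are clearly fixed. If $gU$ is fixed then $g^{-1}Dg\leq U$, so $g^{-1}Dg\leq{}^uD$ for some $u\in U$. Equality must hold, and so $gu\in\Nm_G(D)$.
\end{proof}

Suppose that a pro-$p$ group $D$ acts on a finite set $X$, with fixed point set $X^D$. The orbits outside $X^D$ have length divisible by $p$, so
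\begin{equation}\label{eq:count}
\sum_{x\in X}\lambda(x)=\sum_{x\in X^D}\lambda(x)\qquad\text{for every $\lambda:X\to k$ that is constant on orbits.}
\end{equation}

\subsection{Completed group algebras and blocks}

Write $A=k\db{G}=\varprojlim_N k[G/N]$. For $a\in A$, let $a_N$ be its image in $k[G/N]$, and for $x\in G/N$ let $a(x)\in k$ be the coefficient of $x$ in $a_N$. If $H\leq G$, we regard $k\db{H}=\varprojlim_N k[HN/N]$ as a subalgebra of $A$. The group $G$ acts on $A$ by conjugation, with $({}^ga)({}^gx)=a(x)$, and $A^H$ denotes the subalgebra of $H$-fixed points.

The centre $Z=A^G$ of $A$ is commutative and pseudocompact, that is, an inverse limit of finite dimensional algebras. Any such algebra is a topological product of local algebras \cite[IV, \S 3]{Gab}. Thus
\[
Z=\prod_e eZ,\qquad 1=\sum_e e,\qquad\text{and each $eZ$ is local},
\]
where $e$ runs through the primitive idempotents of $Z$, which are pairwise orthogonal. These are the \emph{block idempotents} of $G$, and the algebras $Ae$ are its \emph{blocks}.

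\section{Trace maps}

For an open subgroup $V$ of a subgroup $H\leq G$, the trace map $\Tr_V^H:A^V\to A^H$ sends $a$ to the finite sum $\sum_{hV\in H/V}{}^ha$. It is $A^H$-linear, and traces are transitive. Following \cite[Definition 3.4]{FM}, we attach to each subgroup $D$ of $G$ the ideal
\[
I(D)=\bigcap_N\Tr_{DN}^G(A^{DN})
\]
of $Z$, denoted there by $\mathrm{oTr}_D^G(k\db{G}^D)$. It depends only on the conjugacy class of $D$, and by transitivity $I(D)\subseteq I(Q)$ when $D\leq Q$.

\begin{lem}\label{lem:onetrace}
If $D$ is a $p$-Sylow subgroup of the open subgroup $U$, then $I(D)=\Tr_U^G(A^U)$.
\end{lem}

\begin{proof}
The terms of the intersection shrink with $N$, so we need only consider $N\leq U$. Then $n=|U:DN|$ is prime to $p$, and $a=\Tr_{DN}^U(a/n)$ for each $a\in A^U$. Hence $\Tr_{DN}^U(A^{DN})=A^U$. Applying $\Tr_U^G$ gives $\Tr_{DN}^G(A^{DN})=\Tr_U^G(A^U)$.
\end{proof}

\section{Defect groups}

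\subsection{The Brauer homomorphism}

Let $D$ be any pro-$p$ subgroup of $G$, and let $\Cn_{G/N}(D)$ be the centralizer of $DN/N$ in $G/N$. For $a\in A^D$ we define $\Br_D(a)$ by
\[
\Br_D(a)_N=\sum_{x\in\Cn_{G/N}(D)}a(x)\,x .
\]

\begin{lem}\label{lem:Br}
This defines a continuous algebra homomorphism $\Br_D:A^D\to k\db{\Cn_G(D)}$. It is the identity on $k\db{\Cn_G(D)}$, and $\Br_{{}^gD}({}^ga)={}^g\Br_D(a)$ for all $g\in G$.
\end{lem}

\begin{proof}
Let $N\leq M$ and $y\in G/M$. If $D$ does not centralize $y$, then it centralizes no $x\in G/N$ above $y$. If $D$ does centralize $y$, then by \eqref{eq:count} the sum $a(y)=\sum_{x\mapsto y}a(x)$ may be restricted to $x\in\Cn_{G/N}(D)$. So the elements $\Br_D(a)_N$ are compatible, and define an element of $A$.

Likewise, for $a,b\in A^D$ and $y\in\Cn_{G/N}(D)$, the sum $(ab)(y)=\sum_{x\in G/N}a(x)b(x^{-1}y)$ may be restricted to $x$ in the subgroup $\Cn_{G/N}(D)$. So $\Br_D$ is multiplicative.

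The preimages in $G$ of the groups $\Cn_{G/N}(D)$ shrink with $N$ and intersect in $\Cn_G(D)$. Given $M$, compactness provides $N\leq M$ for which this preimage lies in $\Cn_G(D)M$. Then $\Br_D(a)_M$, being the image of $\Br_D(a)_N$, lies in $k[\Cn_G(D)M/M]$. Hence $\Br_D(a)\in k\db{\Cn_G(D)}$. The other assertions are immediate from the formula.
\end{proof}

\begin{rem}
In \cite{FM}, following Symonds \cite{Sym}, the Brauer homomorphism is the projection of $A^D$ onto $k\db{\Cn_G(D)}$ along the closed span of the elements $\Tr_Q^D(a)$, with $Q$ a proper open subgroup of $D$. Our map is continuous and kills these elements, since their coefficient at $x\in\Cn_{G/N}(D)$ is $|D:Q|\,a(x)=0$. So the two maps agree.
\end{rem}

\begin{lem}\label{lem:BrTr}
If $U$ is an open subgroup of $G$ and $a\in A^U$, then
\[
\Br_D\Tr_U^G(a)=\sum_{gU\in(G/U)^D}\Br_D({}^ga),
\]
where $(G/U)^D=\{gU : D\leq{}^gU\}$ is the set of cosets fixed under left multiplication by $D$.
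\end{lem}

\begin{proof}
For $x\in\Cn_{G/N}(D)$, the function $gU\mapsto({}^ga)(x)$ is constant on $D$-orbits. By \eqref{eq:count}, the two sides have the same coefficient at $x$.
\end{proof}

\subsection{Definition and basic properties}

\begin{defi}[{\cite[Definition 5.1]{FM}}]
The \emph{defect groups} of a block idempotent $e$, or of its block, are the minimal members of the set of subgroups $D\leq G$ with $e\in I(D)$.
\end{defi}

\begin{prop}\label{prop:defect}
The defect groups of a block idempotent $e$ are exactly the pro-$p$ subgroups $D$ such that
\begin{equation}\label{eq:defect}
e\in I(D)\quad\text{and}\quad\Br_D(e)\neq0 .
\end{equation}
They exist, they form one conjugacy class, and each is open in a $p$-Sylow subgroup of $G$.
\end{prop}

\begin{proof}
We first find one subgroup satisfying \eqref{eq:defect}. Choose $M$ with $e_M\neq0$. We have $A=\bigoplus_{gM\in G/M}g\,k\db{M}$, and we write $e|_x$ for the component of $e$ indexed by $x\in G/M$. Its image in $k[G/M]$ is $e(x)x$. As $e$ is central, ${}^g(e|_x)=e|_{{}^gx}$, and so
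\[
e=\sum_x\Tr_{G_x}^G(e|_x).
\]
Here $x$ runs through representatives of the conjugacy classes of $G/M$, and the open subgroup $G_x$ is the stabilizer of $x$ under conjugation. The sum is finite and $eZ$ is local, so for some summand $z=\Tr_{G_x}^G(e|_x)$ the element $ez$ is a unit of $eZ$. Thus $e\in zZ$.

Let $S$ be a $p$-Sylow subgroup of this $G_x$. By Lemma \ref{lem:onetrace} we have $z\in I(S)$, and hence $e\in I(S)$. Since $e_M\neq0$ we have $z_M\neq0$, and hence $e(x)\neq0$. But $S$ centralizes $x$, so $\Br_S(e)\neq0$. Therefore $S$ and its conjugates satisfy \eqref{eq:defect}.

Now let $D$ be any pro-$p$ subgroup satisfying \eqref{eq:defect}, and let $Q$ be any subgroup with $e\in I(Q)$. For each $N$, Lemma \ref{lem:BrTr} with $U=QN$ shows that the closed set $\{g\in G: D\leq{}^g(QN)\}$ is non-empty. These sets shrink with $N$, so by compactness they have a common element $g$, and $D\leq{}^gQ$. Thus the subgroups $Q$ with $e\in I(Q)$ are exactly those containing a conjugate of $D$, and the defect groups of $e$ are exactly the conjugates of $D$.

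In particular every such $D$ is a defect group. Taking $D=S$, and using Lemma \ref{lem:sylow}, gives the remaining assertions.
\end{proof}

\section{Brauer's first main theorem for profinite groups}

Let $D$ be open in a $p$-Sylow subgroup of $G$. By Lemma \ref{lem:sylow} we may fix an open subgroup $U$ having $D$ as a $p$-Sylow subgroup. Put
\[
H=\Nm_G(D),\qquad C=\Cn_G(D),\qquad V=H\cap U,\qquad R=k\db{C}^H,\qquad T=\Tr_V^H(k\db{C}^V).
\]
The algebra $R$ is commutative because $C\leq H$, and $T$ is an ideal of $R$. By Lemma \ref{lem:Br}, the map $\Br_D$ is $H$-equivariant, so it sends $Z$ into $R$ and $A^U$ into $k\db{C}^V$.

\begin{lem}\label{lem:image}
$\Br_D(I(D))=T$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:sylow}, $hV\mapsto hU$ is a bijection from $H/V$ to $(G/U)^D$. So Lemma \ref{lem:BrTr} reads
\[
\Br_D\Tr_U^G(a)=\Tr_V^H\Br_D(a)\qquad(a\in A^U).
\]
In view of Lemma \ref{lem:onetrace}, it remains to write each $c\in k\db{C}^V$ as $\Br_D(a)$ with $a\in A^U$.

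For $N\leq U$, the element $c_N$ is fixed by $DN$ and the index $|U:DN|$ is prime to $p$, so we may form the average
\[
a_N=\frac1{|U:DN|}\sum_{uDN\in U/DN}{}^uc_N .
\]
When $N\leq M\leq U$, all fibres of $U/DN\to U/DM$ have size $|DM:DN|$. So these averages are compatible and define an element $a\in A^U$.

Let $x\in\Cn_{G/N}(D)$. The function $uDN\mapsto({}^uc)(x)-c(x)$ on $U/DN$ is constant on $D$-orbits. It vanishes on the fixed cosets, because these have representatives in $H\cap U=V$ by Lemma \ref{lem:sylow} applied to the open subgroup $DN$. By \eqref{eq:count} its sum is zero, which says that $a(x)=c(x)$. Hence $\Br_D(a)=\Br_D(c)=c$.
\end{proof}

\begin{prop}\label{prop:bij}
The map $\Br_D$ is a bijection from the block idempotents of $G$ with defect group $D$ to the primitive idempotents of $R$ that lie in $T$.
\end{prop}

\begin{proof}
For a block idempotent $e$ write $\bar e=\Br_D(e)$. If $\bar e\neq0$, then $\Br_D(eZ)$ is a local ring with identity $\bar e$, and by Lemma \ref{lem:image} it contains $\Br_D(eI(D))=\bar eT$. Therefore
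\begin{equation}\label{eq:local}
\text{every non-zero idempotent in $\bar eT$ is equal to $\bar e$.}
\end{equation}

Suppose that $e$ has defect group $D$. Then $0\neq\bar e\in T$ by Proposition \ref{prop:defect} and Lemma \ref{lem:image}. So $\bar eR=\bar eT$, and $\bar e$ is primitive in $R$ by \eqref{eq:local}. Distinct such $e$ have non-zero orthogonal images, so the map is injective.

Now let $t\in T$ be a primitive idempotent of $R$. By continuity $\sum_e\bar e=1$, so $\bar et\neq0$ for some block idempotent $e$. The idempotent $\bar et$ equals $t$ by primitivity, and equals $\bar e$ by \eqref{eq:local}. Thus $t=\bar e\in\bar eT=\Br_D(eI(D))$, whence
\[
eZ=eI(D)+(eZ\cap\ker\Br_D).
\]
The second ideal is proper and $eZ$ is local, so $e\in eI(D)\subseteq I(D)$. By Proposition \ref{prop:defect}, $e$ has defect group $D$.
\end{proof}

The last lemma is needed only to put the bijection in its usual form.

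\begin{lem}\label{lem:normal}
If $D$ is normal in $G$, then $\Br_D(f)=f$ for every idempotent $f\in Z$.
\end{lem}

\begin{proof}
The element $n=f_N-\Br_D(f)_N$ is a linear combination of sums of non-trivial $D$-conjugacy orbits in $G/N$. Each such orbit has length divisible by $p$ and maps to a single element of $G/DN$. So $n$ lies in the kernel of $k[G/N]\to k[G/DN]$. This kernel is nilpotent, as it is generated by the augmentation ideal of the normal $p$-subgroup $DN/N$. But $n$ is a difference of commuting idempotents, so $n^3=n$. Hence $n=0$ for every $N$.
\end{proof}

If $b$ is a block of $H$ with block idempotent $f$, its \emph{Brauer correspondent} $b^G$ is the block of $G$ whose idempotent $e$ satisfies $f\Br_D(e)=f$ \cite[Definition 6.6]{FM}. By orthogonality there is at most one such $e$.

\begin{proof}[Proof of Theorem \ref{teo:main}]
The subgroup $V$ is open in $H$ and has $D$ as a $p$-Sylow subgroup, so Proposition \ref{prop:bij} also applies with $(H,V)$ in place of $(G,U)$. This substitution changes none of $H$, $C$, $V$, $R$, $T$. By Lemma \ref{lem:normal}, the Brauer homomorphism of $H$ fixes the block idempotents of $H$. So the primitive idempotents of $R$ lying in $T$ are precisely the block idempotents of $H$ with defect group $D$.

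Proposition \ref{prop:bij} for $G$ is now the asserted bijection $e\mapsto f=\Br_D(e)$. Since $f\Br_D(e)=f$, its inverse is $b\mapsto b^G$.
\end{proof}

\begin{cor}[{\cite[Corollary 6.8]{FM}}]
Let $D$ be as in Theorem \ref{teo:main} and let $\Nm_G(D)\leq L\leq G$. Pairing block idempotents that have the same Brauer image in $k\db{\Cn_G(D)}$ gives a bijection between the blocks of $G$ with defect group $D$ and those of $L$ with defect group $D$.
\end{cor}

\begin{proof}
The group $D$ is $p$-Sylow in the open subgroup $L\cap U$ of $L$, and $\Nm_L(D)=H$. By Lemma \ref{lem:sylow} we may apply Theorem \ref{teo:main} to $L$ as well as to $G$.
\end{proof}

\end{document}
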